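# OPTIMAL COMPLEXITY REGULARIZATION VIA LOCALIZED RANDOM COVERS

Claude

*Autonomous unpublished manuscript*

This article determines which oracle inequalities can hold in binary classification. For every class of classifiers, every family of marginal distributions and every bound on the minimal loss, the minimax sample size is characterized by a localized entropy that involves no labels. The characterization is exact up to constants, logarithms of the accuracy and a parametric term. The localization is to brackets rather than to balls. The resulting rates are attained adaptively, and they lead to an explicit random complexity that can be polynomially smaller than localized Rademacher averages. No metric complexity can avoid the logarithmic factors.

**1. Introduction.** We ask how small the complexity term of an oracle inequality for classification can be. Let $(X,Y)$ be a random pair in $\mathcal X\times\{-1,1\}$, and let $\mu$ be the distribution of $X$. For *classifiers* $f,g:\mathcal X\to\{-1,1\}$, write

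$$L(f)=\mathbb P\{f(X)\ne Y\},\qquad d_\mu(f,g)=\mu\{f\neq g\}.$$

A *rule* builds a classifier $f_n$ from $n$ independent copies of $(X,Y)$. It may be randomized, and its output need not lie in a prescribed class. Throughout, $K$ and $c$ are positive universal constants whose values may change at each occurrence.

Given classes $\mathcal F_1,\mathcal F_2,\ldots$ with minimal losses $L_k^*$, complexity regularization seeks a rule that competes with every class at a price reflecting the difficulty of that class. Data-dependent penalties [2] and their localized versions [3, 14, 17] were designed to lower this price. In particular, Lugosi and Wegkamp [17] obtained

$$\mathbb EL(f_n)\le\inf_k\Big\{L_k^*+K\sqrt{\frac{L_k^*h_k}{n}}+K\frac{h_k}{n}\Big\},\qquad h_k=\mathbb E\log\mathbb S_k(X_1^n)\vee\log(nk),\tag{1.1}$$

where $\mathbb S_k(X_1^n)$ is the number of labelings of the sample induced by $\mathcal F_k$.

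The remainder in (1.1) shrinks with $L_k^*$, and it depends on $\mu$. The first feature is now understood in the worst case over $\mu$. For a class of VC dimension $V_k$, Mathiasen, Qian and Zhivotovskiy [18], improving on [11], attain the excess loss $K(\sqrt{L_k^*V_k/n}+V_k/n)$, which matches the lower bound of [8].

The second feature is much less well understood. For known $\mu$, the argument of Benedek and Itai [4] places the sample size needed for accuracy $\varepsilon$ between a metric entropy and $\varepsilon^{-2}$ times a metric entropy. If $\mu$ is only known to lie in some family, bounded metric entropy does not even imply learnability [9], and no finitary dimension characterizes it [16]. Hopkins, Kane, Lovett and Mahajan [13] showed that learnability is then equivalent to the existence of covers built from unlabeled data, again with a gap of order $\varepsilon^{-2}$. Matching bounds are available in special situations; see, for example, [19, 21, 22]. For recent work on distribution-dependent guarantees without noise, see [10].

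We close the polynomial gap in general. A *model* is any set $\mathcal M$ of pairs $(\mu,f)$. The main example is a product $\mathcal P\times\mathcal F$, but assumptions that tie $f$ to $\mu$, such as a large geometric margin, are also covered. Let $n^*(\mathcal M;\varepsilon,\tau)$ be the smallest $n\ge1$ for which some rule satisfies

$$\mathbb EL(f_n)\le L(f)+\varepsilon\qquad\text{whenever }(\mu,f)\in\mathcal M\text{ and }L(f)\le\tau.$$

Nothing else is assumed about $Y$.

The answer is easiest to describe for known $\mu$. A *bracket* is a function $p:\mathcal X\to\{-1,0,1\}$, thought of as a classifier that is undecided on $\{p=0\}$. Its *width* is $\mu\{p=0\}$, and its distance to a classifier is $d_\mu(p,f)=\mu\{pf=-1\}$. Let $\mathcal N(\mathcal G,d_\mu,r)\geq1$ be the least number of closed balls of radius $r$, centered at arbitrary classifiers, that cover $\mathcal G$. Define

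$$\Delta(\mathcal F,\mu;\varepsilon,\tau)=\sup_{p:\ \mu\{p=0\}\le\tau}\ \sup_{r,s\ge\varepsilon}\ \frac r{s^2}\log\mathcal N\big(\{f\in\mathcal F:d_\mu(p,f)\le s\},d_\mu,r\big).\tag{1.2}$$

For a general model the covers must be computed from unlabeled data, which gives the quantity $D$ of Section 2. Our main result, Theorem 4.1, implies that for every model, every $\varepsilon\le1/2$ and every $\tau\ge0$, with $\bar\tau=\tau\vee\varepsilon$,

$$\frac{D(\mathcal M;K\varepsilon,\tau)}{K\log(2+1/\bar\tau)}\le n^*(\mathcal M;\varepsilon,\tau)\le K\log^2\Big(\frac1\varepsilon\Big)\Big[D\Big(\mathcal M;\frac\varepsilon K,K\tau\Big)+\frac{\bar\tau}{\varepsilon^2}\Big].\tag{1.3}$$

The logarithms do not depend on the model. The last term is the worst-case cost of choosing between two classifiers.

Theorem 4.2 turns (1.3) into a criterion for a proposed oracle inequality to be attainable. Theorem 4.3 gives an explicit random complexity. In a simple example it yields an excess loss of order $n^{-1/2}\log n$, while the remainder in (1.1) is of order $(\log n)^{-3/2}$. Our upper bounds do lose logarithmic factors in the cases where (1.1) or [18] is already sharp, and our rules are not computationally efficient. On the other hand, Theorem 5.1 shows that almost isometric classes can have sample sizes that differ by a factor $\log^{2-o(1)}(1/\varepsilon)$.

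Several ingredients have precedents. Local entropy goes back to Le Cam [15] and was used for classification in [6, 22]. Our random covers are the nonuniform covers of [13], where they are obtained by running a rule on all labelings of a sample. To get a tight bound, we instead train the rule repeatedly on noisy labels generated from its own previous output. The upper bound sets aside a small noisy region, as in [11] (see also [5]), and treats it with a chaining penalty in the spirit of [1]. The region is found with the multiplicative updates of [7] and the balancing principle of [20], and the predictor is derandomized by thresholding, as in [18]. The new step is a dichotomy. Either the distance from the competitor to the current bracket is halved, or our predictions outside the noisy region beat the competitor by enough to pay for the estimation error inside it.

Section 2 defines the complexity and records two standard lemmata. Section 3 treats the case in which the minimal loss is unrestricted, where two of the main ideas appear in a simple form. Section 4 contains the main results, and Section 5 examines the logarithmic factors.

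**2. Preliminaries.** All data-dependent choices are assumed measurable. This is automatic for finite $\mathcal X$, and none of our bounds depends on the size of $\mathcal X$.

A *random $r$-cover* of $\mathcal M$ of size $k$, based on $u$ points, is a possibly randomized map from $\mathcal X^u$ to lists of $k$ classifiers with the following property. For each $(\mu,f)\in\mathcal M$, if the points are drawn independently from $\mu$, then with probability at least $2/3$ the list contains a $g$ with $d_\mu(g,f)\le r$. The map knows neither $\mu$ nor $f$, and it sees no labels. Let $H_u(\mathcal M,r)$ be the logarithm of the smallest possible $k\geq1$.

For a bracket $p$, set

$$\mathcal M(p,\tau,s)=\{(\mu,f)\in\mathcal M:\ \mu\{p=0\}\le\tau,\ d_\mu(p,f)\le s\}.$$

The *complexity* $D(\mathcal M;\varepsilon,\tau)$ is the smallest positive integer $N$ such that

$$H_N(\mathcal M(p,\tau,s),r)\le\frac{Ns^2}{r}\qquad\text{for all brackets }p\text{ and all }r,s\ge\varepsilon.\tag{2.1}$$

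It is infinite if there is no such $N$. Condition (2.1) persists when $N$ increases, and $D$ is nonincreasing in $\varepsilon$ and nondecreasing in $\tau$.

Let $\bar p$ be the classifier obtained from $p$ by changing $0$ to $1$. Then $d_\mu(\bar p,f)\le\tau+s$ on $\mathcal M(p,\tau,s)$. Hence the entropy in (2.1) vanishes for $r\ge\tau+s$, and for every positive integer $b$,

$$D(\mathcal M;\varepsilon,b\varepsilon)\le(b+1)^2D(\mathcal M;\varepsilon,0).\tag{2.2}$$

For known $\mu$ we recover (1.2).

PROPOSITION 2.1. *For every $\mathcal F$ and $\mu$,*

$$\tfrac14\Delta(\mathcal F,\mu;2\varepsilon,\tau)\le D(\{\mu\}\times\mathcal F;\varepsilon,\tau)\le\Delta(\mathcal F,\mu;\varepsilon,\tau)+1.$$

PROOF. An ordinary cover is a random cover, which gives the upper bound. Now suppose that $\{\mu\}\times\mathcal G$ has a random $r$-cover of size $k$, and that $\mathcal G$ has $M$ elements at mutual distances greater than $2r$. Each member of the list is within $r$ of at most one of them, so $2M/3\le k$. Therefore $\mathcal N(\mathcal G,d_\mu,2r)\le\lfloor3k/2\rfloor\le k^2$, which gives the lower bound. □

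We write $P$ for expectation over a fresh pair $(X,Y)$, and $P_m$ for the average over a sample of size $m$. The empirical versions of $L$ and $d_\mu$ are $\widehat L$ and $\hat d$.

LEMMA 2.2. *Let $0<\lambda\le1/2$ and $x>0$. If $W$ is a function of $(X,Y)$ with $|W|\le1$, then each of*

$$PW-P_mW\le\lambda P_mW^2+\frac x{\lambda m},\tag{2.3}$$

$$P_mW-PW\le\lambda PW^2+\frac x{\lambda m}\tag{2.4}$$

*holds with probability at least $1-e^{-x}$. If $W_1,\ldots,W_m\in[-1,1]$ is an adapted sequence, then with probability at least $1-e^{-x}$,*

$$\sum_t\big(\lambda\mathbb E_{t-1}W_t-2\lambda^2\mathbb E_{t-1}W_t^2\big)\le\log\prod_t(1+\lambda W_t)+x.\tag{2.5}$$

PROOF. For $|z|\le1/2$ we have $e^{-z-z^2}\le1-z$, $e^z\le1+z+z^2$ and $(1+z)^{-1}\le1-z+2z^2$. In each inequality put $z=\lambda W_t$, take conditional expectations and use $1+y\le e^y$. Then multiply over $t$ and apply Markov's inequality. □

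LEMMA 2.3. *Let $g_1,g_2,\ldots$ be fixed classifiers, let $x_j>0$ satisfy $2\sum_je^{-x_j}\le\delta$, and put $y_j=x_j/m$. From $m$ observations one can select $\hat g$ among the $g_j$ so that, with probability at least $1-\delta$,*

$$L(\hat g)\le\inf_j\Big\{L(g_j)+K\sqrt{L(g_j)y_j}+Ky_j\Big\}.$$

PROOF. By Bernstein's inequality, with probability at least $1-\delta$ we have $|L(g_j)-\widehat L(g_j)|\le\sqrt{2L(g_j)y_j}+y_j$ for all $j$. On this event the penalized loss $\widehat L(g_j)+(2\widehat L(g_j)y_j)^{1/2}+5y_j$ lies between $L(g_j)$ and the expression in braces. Select its minimizer. □

**3. A simple version.** Suppose first that $\tau=1$, so that the minimal loss is unrestricted. The bracket $p\equiv0$ is then allowed, and $D(\mathcal M;\varepsilon,1)$ is the smallest $N$ for which

$$\sup_{r\ge\varepsilon}\ rH_N(\mathcal M,r)\le N\varepsilon^2.$$

The following result is an analog of the Sudakov and Dudley bounds for an arbitrary model.

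THEOREM 3.1. *For every model and every $\varepsilon\le1/2$,*

$$D(\mathcal M;20\varepsilon,1)\le Kn^*(\mathcal M;\varepsilon,1)$$

*and*

$$n^*(\mathcal M;33\varepsilon,1)\le K\log^2(1/\varepsilon)\big[D(\mathcal M;\varepsilon,1)+\varepsilon^{-2}\big].$$

The proof rests on two lemmata, stated in the generality needed later. The first converts rules into covers.

A *channel* is a function $\kappa:\mathcal X\times\{-1,1\}\to[-1,1]$. To *label a sample from $g$ through $\kappa$* is to give each point $X_i$ an independent sign with mean $\kappa(X_i,g(X_i))$. Let $\operatorname{kl}(a,b)$ be the Kullback–Leibler divergence between signs with means $a$ and $b$. Note that $\operatorname{kl}(h,-h)\le3h^2$ for $|h|\le1/2$.

LEMMA 3.2. *For $1\le j\le J$, let $A_j$ be a rule using $n_j\le n$ observations, and let $\kappa_j,\kappa_j'$ be channels with*

$$\operatorname{kl}(\kappa_j(x,y),\kappa_j'(x,y'))\le\alpha_j\mathbb I\{y\ne y'\}+\beta_j.$$

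*Let $g_0$ be a classifier, and suppose that for every $(\mu,f)\in\mathcal M$:*

(i) *$d_\mu(g_0,f)\le e_0$;*

(ii) *on a sample from $\mu$ labeled from $f$ through $\kappa_j$, the output of $A_j$ has expected distance at most $e_j$ from $f$.*

*Then*

$$H_{2n}(\mathcal M,10e_J)\le66I,\qquad\text{where }I=\sum_{j=1}^Jn_j(\alpha_je_{j-1}+\beta_j).$$

We call $I$ the *cost* of the $J$ stages.

PROOF. Let $U=(U_0,U_1)$ consist of two independent unlabeled samples of size $n$. At stage $j$, label the first $n_j$ points of $U_{j\bmod2}$ using fresh randomness, and let $g_j$ be the output of $A_j$ on them. We compare two laws for this process. Under $\mathbb P$, stage $j$ labels from $f$ through $\kappa_j$. Under $\mathbb Q$, it labels from $g_{j-1}$ through $\kappa_j'$. The second process can be simulated from $U$ alone.

Under $\mathbb P$, the classifier $g_{j-1}$ is independent of $U_{j\bmod2}$. The expected number of points of stage $j$ on which it disagrees with $f$ is thus at most $n_je_{j-1}$. The chain rule gives $\mathrm{KL}(\mathbb P\|\mathbb Q)\le I$. Also, the event $E=\{d_\mu(g_J,f)\le10e_J\}$ has $\mathbb P(E)\ge0.9$.

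If $I\le0.1$, Pinsker's inequality gives $\mathbb Q(E)\ge2/3$, and one simulation is a cover of size $1$.

Suppose $I>0.1$. By Markov's inequality, with probability at least $3/4$ the sample $U$ is such that $\mathbb P(E|U)\ge1/2$ and the conditional divergence given $U$ is at most $20I$. For such $U$, data processing yields

$$\tfrac12\log\frac1{\mathbb Q(E|U)}\le20I+\log2,$$

so $\mathbb Q(E|U)\ge e^{-40I}/4$. Run $\lceil12e^{40I}\rceil\le e^{66I}$ independent simulations on the same $U$ and list their final outputs. The list succeeds with probability at least $\frac34(1-e^{-3})>2/3$. □

The second lemma converts covers into a penalized rule. For a weight $w:\mathcal X\to[0,1]$, let $L_w(g)=P[w\,\mathbb I\{g\ne Y\}]$, with empirical version $\widehat L_w$.

LEMMA 3.3. *Let $J,\ell\geq1$, $r_j=2^{-j}r_0$, $s=64r_J$ and $N\ge r_0/s^2$. Let $G_0=\{g_0\},G_1,\ldots,G_J$ be sets of classifiers with $\log|G_j|\le16Ns^2/r_j+\ell$. Using $m\ge KNJ(J+\ell)$ observations, minimize*

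$$\widehat L_w(g_J)+\sum_{j=1}^J\lambda_j\hat d(g_{j-1},g_j),\qquad\lambda_j=\frac s{128Jr_j},$$

*over all chains with $g_j\in G_j$, and let $\hat g$ be the last element of a minimizing chain. If every $G_j$ contains some $f_j$ with $d_\mu(f_j,f)\le r_j$, then with probability at least $1-3Je^{-\ell}$,*

$$L_w(\hat g)\le L_w(f)+s/4.$$

PROOF. Put $\Gamma=L_w-\widehat L_w$ and $x_j=32Ns^2/r_j+3\ell$, and note that $\lambda_j\le1/2$. By (2.3) and the union bound, with probability at least $1-Je^{-\ell}$,

$$\Gamma(g')-\Gamma(g)\le\lambda_j\hat d(g,g')+\frac{x_j}{\lambda_jm}\qquad\text{for all }j,\ g\in G_{j-1},\ g'\in G_j.$$

Since $d_\mu(f_{j-1},f_j)\le3r_j$, two applications of (2.4) show that, with probability at least $1-2Je^{-\ell}$, for all $j$,

$$\Gamma(f_{j-1})-\Gamma(f_j)\le3\lambda_jr_j+\frac\ell{\lambda_jm},\qquad\hat d(f_{j-1},f_j)\le\frac92r_j+\frac{2\ell}m.$$

Sum the first display along the minimizing chain, and compare that chain with $(f_j)$. Using $\sum_{j\ge1}r_j\le Ns^2$, we find

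$$\begin{aligned}L_w(\hat g)-L_w(f_J)&\le\Gamma(g_0)-\Gamma(f_J)+\sum_j\Big(\lambda_j\hat d(f_{j-1},f_j)+\frac{x_j}{\lambda_jm}\Big)\\&\le\sum_j\Big(8\lambda_jr_j+\frac{x_j+2\ell}{\lambda_jm}\Big)\\&\le\frac s{16}+\frac{128JNs}m(32J+5\ell)\le\frac s8.\end{aligned}$$

Finally, $L_w(f_J)\le L_w(f)+s/64$. □

PROOF OF THEOREM 3.1. Let $A$ attain accuracy $\varepsilon$ with $n$ observations, and let $r\ge20\varepsilon$. Put $h_j=2^{j-J}10\varepsilon/r$, with $J$ so large that $h_0\le\varepsilon$. If $Y$ has conditional mean $h_jf(X)$, then $L(g)-L(f)=h_jd_\mu(g,f)$ for all $g$. So Lemma 3.2 applies with $A_j=A$, $\kappa_j=\kappa'_j=h_jy$, $\alpha_j=3h_j^2$, $\beta_j=0$ and $e_j=\varepsilon/h_j$. The cost is $6n\varepsilon\sum_jh_j\le120n\varepsilon^2/r$, which proves the first inequality.

For the second, let $N=D(\mathcal M;\varepsilon,1)+\lceil\varepsilon^{-2}\rceil$, $r_0=1$, $J=\lfloor\log_2(1/\varepsilon)\rfloor$ and $\ell=\lceil K\log(1/\varepsilon)\rceil$. Let $G_j$ be the union of $\ell$ independent random $r_j$-covers, and apply Lemma 3.3 to fresh data with $w\equiv1$ and any $g_0$. The excess loss is at most $32\varepsilon$, except with probability $4Je^{-\ell}\le\varepsilon$. □

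**4. Localization in brackets.** We now state the main results. The first gives (1.3) on taking $\delta=\varepsilon$ and rescaling $\varepsilon$.

THEOREM 4.1. *Let $\mathcal M$ be any model, $\varepsilon,\delta\in(0,1/2]$, $\tau\ge0$ and $\bar\tau=\tau\vee\varepsilon$.*

(a) *We have*

$$D(\mathcal M;20\varepsilon,\tau)\le K\log(2+1/\bar\tau)\,n^*(\mathcal M;\varepsilon,\tau).$$

(b) *There is a rule using at most*

$$K\log\Big(\frac1\varepsilon\Big)\log\Big(\frac1{\varepsilon\delta}\Big)\Big[D(\mathcal M;\varepsilon,2000\tau)+\frac{\bar\tau}{\varepsilon^2}\Big]$$

*observations such that $L(f_n)\le L(f)+252\varepsilon$ with probability at least $1-\delta$, whenever $(\mu,f)\in\mathcal M$ and $L(f)\le\tau$.*

To pass to model selection, call $C(\mu,f,\tau)\in[0,\infty]$ a *remainder* if it is nondecreasing in $\tau$. It is *attained with $n$ observations* if some rule satisfies

$$\mathbb EL(f_n)\le\inf_f\{L(f)+C(\mu,f,L(f))\}$$

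for all distributions of $(X,Y)$. Inequality (1.1) is of this type. A remainder is *$N$-admissible* if its level sets satisfy

$$D\big(\{(\mu,f):C(\mu,f,\tau)\le\varepsilon\};\,20\varepsilon,\tau\big)\le N\qquad\text{for all }\varepsilon\ge1/N,\ \tau\ge0.$$

This condition plays the role that Kraft's inequality plays for code lengths.

THEOREM 4.2. (a) *A remainder attained with $n\ge2$ observations is $\lceil Kn\log n\rceil$-admissible.*

(b) *Let $C_1,C_2,\ldots$ be $N$-admissible, with $N\ge2$. Let $n\ge KN\log^2N$ and $\nu_k=1/N+(\log k)/n$. There is a rule such that, for all distributions of $(X,Y)$,*

$$\mathbb EL(f_n)\le\inf_k\inf_f\Big\{L(f)+KC_k(\mu,f,KL(f))+K\sqrt{L(f)\nu_k}+K\nu_k\Big\}.$$

For instance, given models $\mathcal M_k$, take $C_k=\inf\{\varepsilon:D(\mathcal M_k;\varepsilon,\tau)\le N\}$ on $\mathcal M_k$ and $C_k=\infty$ elsewhere. One rule is then nearly minimax for all the models and all values of the minimal loss.

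The next theorem exhibits an explicit remainder that can be estimated from the data. Let $\mu_v$ be the empirical distribution of $v=4000N$ unlabeled points, and define the random complexity

$$\widehat C_k(\tau)=\inf\{\varepsilon>0:\Delta(\mathcal F_k,\mu_v;\varepsilon,\tau)\le N\}.$$

THEOREM 4.3. (a) *With $N$, $n$ and $\nu_k$ as in Theorem 4.2(b), there is a rule such that, for all distributions of $(X,Y)$,*

$$\mathbb EL(f_n)\le\inf_k\inf_{f\in\mathcal F_k}\Big\{L(f)+K\,\mathbb E\widehat C_k(KL(f))+K\sqrt{L(f)\nu_k}+K\nu_k\Big\}.$$

(b) *Conversely, suppose that a remainder equal to $C(\mu,\tau)$ for $f\in\mathcal F_k$ is attained with $m\ge2$ observations, and that $N\ge Km\log m$. Then, for every sample and every $\tau$,*

$$\widehat C_k(\tau)\le40\big(C(\mu_v,\tau)+1/m\big).$$

If $C$ is the expectation of a random penalty computed from unlabeled points, then $C(\mu_v,\tau)$ is its bootstrap average. In this sense no valid penalty is substantially smaller than $\widehat C_k$.

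Only radii $r<\tau+s$ contribute to (1.2), so we always have

$$\widehat C_k(\tau)\le\sqrt{\frac{\tau\log\mathbb S_k(X_1^v)}N}+\frac{\log\mathbb S_k(X_1^v)}N.$$

This recovers (1.1) up to logarithms. The improvement over it can be large.

EXAMPLE. Let $X\in\{-1,1\}^M$ have independent coordinates, each equal to $1$ with probability $\theta$. Let $\mathcal F$ consist of the coordinate functions, and put $B_i=\{x:x_i=1\}$. Fix an integer $b$ and a constant $\theta<1/(16(b+3))$. Outside an event of probability $O(M^2e^{-c\theta^2v})$, all $\mu_v(B_i)$ lie in $[3\theta/4,2\theta]$, and $\mu_v(B_i\cap B_j)\le2\theta^2$ for $i\neq j$.

Let $p$ have empirical width at most $b\theta$, and suppose that it lies within $s<\theta/4$ of $q=4(b+3)$ coordinate functions. The set $\{p\ge0\}$ has $\mu_v$-measure at most $(b+3)\theta$. By Bonferroni's inequality its measure is also at least $q\theta/2-q^2\theta^2>(b+3)\theta$, a contradiction. Hence the values $s<\theta/4$ contribute $O(\varepsilon^{-2})$ to $\Delta(\mathcal F,\mu_v;\varepsilon,b\theta)$. The other values contribute $O(\log M)$.

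Take $b$ large and $\log M\asymp n/\log^3n$. Whenever the minimal loss in $\mathcal F$ is $\theta$, Theorem 4.3 gives an excess loss $O(n^{-1/2}\log n)$, without knowledge of $\mu$. The remainder in (1.1) is of order $(\log n)^{-3/2}$. So is the localized Rademacher average of [17], because the localized class there is all of $\mathcal F$.

We also obtain a general way to transfer noiseless guarantees to noisy problems.

COROLLARY 4.4. *For every model, every $\varepsilon\le1/2$ and every $\tau\ge0$,*

$$n^*(\mathcal M;K\varepsilon,\tau)\le\frac{K\log^3(1/\varepsilon)}{\varepsilon^2}\Big[\bar\tau+\sup_{\varepsilon\le t\le1\wedge2000\bar\tau}t^2\,n^*(\mathcal M;t,0)\Big].$$

If $n^*(\mathcal M;t,0)\le V/t$ for $t\le1$, this is $V\bar\tau/\varepsilon^2$ up to logarithms, whereas the general bound of [13] is of order $V/\varepsilon^3$.

*Proofs of Theorems* 4.1–4.3. We need one more lemma, which locates the noisy region. Fix a classifier $g_0$ and put $Z=\mathbb I\{g_0(X)\ne Y\}$. A function $a:\mathcal X\to[0,1]$ will represent the probability with which we follow $g_0$.

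LEMMA 4.5. *Let $a:\mathcal X\to[0,1]$, let $G$ be a finite set of classifiers, and put $\zeta=16(2\log(|G|+1)+\ell)/m$. From $m$ observations one can construct $a'$ with $0\le a'\le a$ such that, with probability at least $1-e^{-\ell}$,*

$$P[(a-a')(\tfrac16-Z)]\le\zeta\tag{4.1}$$

*and*

$$P[a'\,\mathbb I\{g\ne g_0\}(Z-\tfrac13)]\le\zeta\qquad\text{for all }g\in G.\tag{4.2}$$

PROOF. Keep a weight $\omega_g$ for each $g\in G$ and one extra weight $\omega_\circ$, all initially $1$. Before observation $t$, set

$$\Omega_t(x)=\sum_{g\in G}\omega_g\mathbb I\{g(x)\ne g_0(x)\},\qquad b_t(x)=\frac{\Omega_t(x)}{\Omega_t(x)+\omega_\circ}.$$

After it, multiply each weight by $1+W_t/16$, where respectively

$$W_t^g=a(1-b_t)\mathbb I\{g\ne g_0\}(Z_t-\tfrac14),\qquad W_t^\circ=ab_t(\tfrac14-Z_t),$$

with all functions evaluated at $X_t$. Since $(1-b_t)\Omega_t=b_t\omega_\circ$, the sum of the weights never changes. Each product $\prod_t(1+W_t/16)$ is therefore at most $|G|+1$.

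Apply (2.5) to each of the $|G|+1$ sequences, with $\lambda=1/16$ and $x=\log(|G|+1)+\ell$. Each $W_t$ has the form $\pm c_t(Z_t-\frac14)$ with $c_t\in[0,1]$, so $2\lambda W_t^2\le c_t/12$. Dividing by $\lambda m$ gives (4.1) and (4.2) for $a'=a(1-m^{-1}\sum_tb_t)$. □

PROOF OF THEOREM 4.1(a). Let $A$ be a rule attaining $n=n^*(\mathcal M;\varepsilon,\tau)$. Fix $p$ and $r,s\ge20\varepsilon$, and put $B=\{p=0\}$. We apply Lemma 3.2 to $\mathcal M(p,\tau,s)$, starting from $g_0=\bar p$ and using two kinds of stages.

*Weak stages.* Suppose that $s\le\tau/2$. For $0<h\le1/2$, let

$$\kappa(x,y)=\kappa'(x,y)=p(x)+hy\,\mathbb I_B(x).$$

When labels are generated from $f$ through $\kappa$, we have $L(f)\le\tau/2+s\le\tau$, so the guarantee of $A$ applies. Moreover, every $g$ satisfies

$$L(g)-L(f)\ge h\,\mu(B\cap\{g\ne f\})-s.$$

Overwrite the output of $A$ by $p$ outside $B$. Its expected distance from $f$ is then at most $s+(s+\varepsilon)/h\le3s/h$.

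Use such stages with $h_j=2^{j-J}h$, where $J$ is so large that $h_0\le s$. We may take $e_j=3s/h_j$, $\alpha_j=3h_j^2$ and $\beta_j=0$. Thus we reach $e_J=3s/h$ at cost $18ns\sum_jh_j\le36nsh$.

*A strong stage.* Put $b=\bar\tau\wedge\frac14$ and $\kappa'(x,y)=(1-2b)y$. Let $\kappa=\kappa'$ if $\tau\ge\varepsilon$, and let $\kappa(x,y)=y$ otherwise. In both cases $L(f)\le\tau$ and $L(g)-L(f)\ge d_\mu(g,f)/2$. So the output of $A$ has expected distance at most $2\varepsilon$ from $f$. Here we may take $\alpha=\log(1/b)$ and $\beta=2\varepsilon$.

Suppose first that $r\ge60s$. If $s>\tau/2$, then $r\ge\tau+s$ and the entropy vanishes. Otherwise the weak stages with $h=30s/r$ reach $r/10$ at cost at most $1080ns^2/r$.

Suppose next that $r<60s$. We can reach expected distance $6s$ at cost at most $18ns$: use the weak stages with $h=1/2$ if $s\le\tau/2$, and use $\bar p$ itself otherwise. A strong stage then reaches $2\varepsilon\le r/10$. The total cost is at most

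$$18ns+n\big(6s\log(1/b)+2\varepsilon\big)\le Kn\log(1/b)\,s^2/r.$$

In all cases (2.1) holds with $N=\lceil Kn\log(2+1/\bar\tau)\rceil$. □

PROOF OF THEOREM 4.1(b). By (2.2) and monotonicity we may assume $\varepsilon\le\tau\le1$. Put

$$N=D(\mathcal M;\varepsilon,2000\tau)+\lceil\tau/\varepsilon^2\rceil,\qquad\ell=\lceil K_1\log(1/(\varepsilon\delta))\rceil,\qquad m=K_2N\ell,$$

where $K_1,K_2$ are large universal integers. Note that $N\varepsilon\ge1$.

For $r,s\ge\varepsilon$, let $G(p,s,r)$ be the union of $\ell$ independent runs of a smallest random $r$-cover of $\mathcal M(p,2000\tau,s)$ based on $N$ points. It uses $\ell N$ points, and

$$\log|G(p,s,r)|\le Ns^2/r+\ell.\tag{4.3}$$

If $(\mu,f)\in\mathcal M(p,2000\tau,s)$, it contains a classifier within $r$ of $f$, except with probability $e^{-\ell}$.

Fix $(\mu,f)\in\mathcal M$ with $L(f)\le\tau$. Each cover and each lemma invoked below uses data independent of its inputs. The conditional failure probabilities add up to at most $K\log^2(1/\varepsilon)e^{-\ell}\le\delta$. We argue on the event that every invocation whose hypotheses hold succeeds.

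*Step 1: a preliminary classifier.* Start with any $g$ and with $s=1$, so that $d_\mu(g,f)\le s$. While $s>100\tau$, form $G(g,s,s/100)$. It contains a classifier of loss at most $\tau+s/100\le s/50$. By (4.3), Lemma 2.3 with $m$ observations selects a $g'$ with $L(g')\le s/4$. Then $d_\mu(g',f)\le s/4+\tau\le s/2$, and we replace $(g,s)$ by $(g',s/2)$. We end with a classifier $g_0$ satisfying

$$d_\mu(g_0,f)\le100\tau,\qquad PZ=L(g_0)\le101\tau.$$

*Step 2: a sequence of brackets.* Let $s_i=2^{-i}100\tau$, and let $I\ge0$ be the first index with $s_I<200\varepsilon$. Then $s_I\ge100\varepsilon$. Put $a_0\equiv1$. Given $a_i$, define the bracket

$$p_i=g_0\,\mathbb I\{a_i\ge1/2\}.$$

For $i<I$, obtain $a_{i+1}$ by applying Lemma 4.5 to $a_i$ and $G(p_i,2s_i,s_i/100)$. By (4.3), this application has $\zeta\le s_i/100$. Summing (4.1) over the rounds gives

$$P[1-a_i]\le6PZ+6\sum_js_j/100\le618\tau.$$

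Hence every $p_i$ has width at most $1236\tau\le2000\tau$.

For the analysis, define

$$\varphi_i=P[a_i\mathbb I\{f\ne g_0\}],\qquad R_i=L_{a_i}(g_0)-L_{a_i}(f)=P[a_i\mathbb I\{f\ne g_0\}(2Z-1)].$$

The sequence $\varphi_i$ is nonincreasing, $\varphi_0\le s_0$ and $d_\mu(p_i,f)\le2\varphi_i$. We claim that some $i\le I$ satisfies

$$d_\mu(p_i,f)\le4s_i\qquad\text{and}\qquad R_i+s_i/4\le250\varepsilon.\tag{4.4}$$

If $\varphi_I\le s_I$, take $i=I$ and use $R_I\le\varphi_I$.

Otherwise let $i\ge1$ be the first index with $\varphi_i>s_i$. Then $\varphi_i\le\varphi_{i-1}\le2s_i$, which gives the first part of (4.4). Since $d_\mu(p_{i-1},f)\le2s_{i-1}$, the list of round $i-1$ contains a classifier within $s_{i-1}/100$ of $f$. Applying (4.2) to this classifier yields

$$P[a_i\mathbb I\{f\ne g_0\}(Z-\tfrac13)]\le\frac{2s_{i-1}}{100}=\frac{s_i}{25}.$$

As $2Z-1=2(Z-\frac13)-\frac13$, we conclude that

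$$R_i\le\frac{2s_i}{25}-\frac{\varphi_i}3<-\frac{s_i}4.$$

This proves the claim.

*Step 3: penalized minimization inside the brackets.* For each $i\le I$, apply Lemma 3.3 with

$$w=1-a_i,\qquad J=i+6,\qquad r_j=s_j,\qquad G_j=G(p_i,4s_i,s_j)\quad(1\le j\le J),$$

and call the output $\hat g_i$. Here $s=s_i$, $r_J\ge\varepsilon$ and $N\ge s_0/s_i^2$. One fresh batch of $\ell N$ points serves for all these lists. One further batch of $KN\ell\log(1/\varepsilon)$ observations serves for all the minimizations.

For the index in (4.4), the lists approximate $f$ as the lemma requires. Therefore

$$L_{a_i}(g_0)+L_{1-a_i}(\hat g_i)\le L(f)+R_i+s_i/4\le L(f)+250\varepsilon.\tag{4.5}$$

*Step 4: selection.* Let $T=\lceil1/\varepsilon\rceil$. For $i\le I$ and $1\le t\le T$, let $f_{i,t}$ equal $g_0$ on $\{a_i\ge t/T\}$ and $\hat g_i$ elsewhere. The average of $L(f_{i,t})$ over $t$ is within $\varepsilon$ of the left side of (4.5). So some $f_{i,t}$ has loss at most $L(f)+251\varepsilon\le252\tau$. Since $N\ge\tau/\varepsilon^2$, Lemma 2.3 with $m$ fresh observations selects one with loss at most $L(f)+252\varepsilon$.

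Steps 1 and 2 have $O(\log(1/\varepsilon))$ rounds, each using $\ell N+m$ observations. The total sample size is thus at most $KN\ell\log(1/\varepsilon)$. □

PROOF OF THEOREM 4.2. If $C$ is attained with $n$ observations, its level set $\mathcal M=\{(\mu,f):C(\mu,f,\tau)\le\varepsilon\}$ has $n^*(\mathcal M;\varepsilon,\tau)\le n$. Part (a) follows from Theorem 4.1(a), the case $\varepsilon>1/2$ being trivial.

For (b), consider all $k$ and all integer powers of two $\varepsilon,\tau$ with $1/N\le\varepsilon\le1/40$ and $\varepsilon\le\tau\le1\wedge N\varepsilon^2$. Put $\tau'=2000\tau$ if $\tau>\varepsilon$, and $\tau'=0$ if $\tau=\varepsilon$. By admissibility and (2.2), the model

$$\mathcal M_{k,\varepsilon,\tau}=\{(\mu,f):C_k(\mu,f,\tau')\le\varepsilon\}$$

satisfies $D(\mathcal M_{k,\varepsilon,\tau};20\varepsilon,2000\tau)\le101^2N$.

For each of these models, run the rule of Theorem 4.1(b) on the first half of the sample, with parameters $20\varepsilon$, $\tau$ and $\delta=1/N$. Add a constant classifier to the outputs, with index $k=1$. On the second half, select among them by Lemma 2.3 with $x=K\log(Nk)$. This selection fails with probability at most $1/N$, and $x/n\le K\nu_k$.

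Now fix $k$ and $f$. Let $\varepsilon$ be the smallest power of two that is at least

$$C_k(\mu,f,4000L(f))+\sqrt{2L(f)/N}+1/N.$$

We may assume $\varepsilon\le1/40$, since the bound is trivial otherwise. Let $\tau$ be the smallest power of two that is at least $L(f)\vee\varepsilon$. Either $\tau=\varepsilon$ or $\tau<2L(f)$. In both cases $\tau\le N\varepsilon^2$ and $(\mu,f)\in\mathcal M_{k,\varepsilon,\tau}$. Hence, with probability at least $1-2/N$,

$$L(f_n)\le L(f)+K\varepsilon+K\sqrt{(L(f)+\varepsilon)\nu_k}+K\nu_k.$$

Taking expectations completes the proof. □

PROOF OF THEOREM 4.3. For (b), put $\varepsilon=C(\mu_v,\tau)+1/m$. Since $\widehat C_k\le1$, we may assume $\varepsilon\le1/2$. We have $n^*(\{\mu_v\}\times\mathcal F_k;\varepsilon,\tau)\le m$. Theorem 4.1(a) and Proposition 2.1 now give $\Delta(\mathcal F_k,\mu_v;40\varepsilon,\tau)\le Km\log m\le N$.

For (a), by Theorem 4.2(b) it suffices to show that the remainder equal to

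$$400\big(\mathbb E\widehat C_k(50\tau)+1/N\big)$$

for $f\in\mathcal F_k$, and infinite otherwise, is $KN$-admissible. Fix $\varepsilon$, $\tau$, $p$ and $r,s\ge20\varepsilon$, and put $\eta=\varepsilon/20$. Let $(\mu,f)$ have remainder at most $\varepsilon$, with $\mu\{p=0\}\le\tau$ and $d_\mu(p,f)\le s$. In particular, $N\eta\ge20$.

Split a sample of $v$ points into halves $S$ and $S'$. Write $d_S$, $d_{S'}$ and $d_v$ for the three empirical distances, so that $d_S+d_{S'}=2d_v$. Our list is a maximal subset of $\{g\in\mathcal F_k:d_S(p,g)\le50s\}$ whose mutual $d_S$-distances exceed $r/100$.

By Markov's inequality, with probability at least $0.91$,

$$\Delta(\mathcal F_k,\mu_v;\eta,50\tau)\le N,\qquad\mu_v\{p=0\}\le50\tau,\qquad d_S(p,f)\le50s.\tag{4.6}$$

Condition on a value of $\mu_v$ satisfying the first two inequalities. We claim that, with conditional probability at least $0.99$,

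$$d_v(q,g)\le16\,(d_S(q,g)\vee\eta)\qquad\text{for }q\in\{p,f\}\text{ and all }g\in\mathcal F_k.\tag{4.7}$$

Indeed, let $\sigma=2^j16\eta$ with $j\ge0$. The shell $\{g\in\mathcal F_k:\sigma<d_v(q,g)\le2\sigma\}$ has a $d_v$-cover of radius $\sigma/16$ with at most $e^{64N\sigma}$ centers $g'$, each satisfying $d_v(q,g')\ge15\sigma/16$. The Chernoff bound, which remains valid for sampling without replacement [12], gives $d_S(q,g')\ge\sigma/4$ except with probability $e^{-200N\sigma}$. If this holds for all centers, then $d_S(q,g)\ge\sigma/8$ throughout the shell. Summing over $j$ proves the claim.

Under (4.6) and (4.7), the list lies in $\{g:d_v(p,g)\le800s\}$, and its mutual $d_v$-distances exceed $r/200$. Since $r/400\ge\eta$, it has at most $\exp(KNs^2/r)$ elements. On other samples we truncate it to this size.

When $d_S(p,f)\le50s$, maximality provides a member $g$ with $d_S(f,g)\le r/100$, chosen as a function of $S$ and $f$. By (4.7), $d_{S'}(f,g)\le2d_v(f,g)<r/2$. Since $S'$ is independent of $g$, the probability that this inequality holds while $d_\mu(f,g)>r$ is at most $e^{-vr/16}\le0.01$. The list is therefore a random $r$-cover, and (2.1) holds with $KN$ in place of $N$. □

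PROOF OF COROLLARY 4.4. We may assume $\varepsilon\le1/40$. Put $\omega=1\wedge2000\bar\tau$ and

$$\Lambda=\sup_{\varepsilon\le t\le\omega}(t/\varepsilon)^2\,n^*(\mathcal M;t,0).$$

By Theorem 4.1(b), it suffices to prove that $D(\mathcal M;20\varepsilon,\omega)\le K\Lambda\log(1/\varepsilon)$.

Fix $p$ and $r,s\ge20\varepsilon$ with $r<\omega+s$. Let $g_0=\bar p$ and $e_j=2^{-j}(\omega+s)$, and choose $J$ so that $r/20<e_J\le r/10$. Let $A_j$ be an optimal noiseless rule for accuracy $e_j\wedge\omega$. It uses

$$n_j\le\frac{\Lambda\varepsilon^2}{(e_j\wedge\omega)^2}\le\Lambda\wedge\frac{4\Lambda s^2}{e_j^2}$$

observations. Apply Lemma 3.2 to $\mathcal M(p,\omega,s)$ with $\kappa_j=y$ and $\kappa_j'=(1-2\varepsilon)y$. The cost is at most

$$\sum_jn_j\big(2e_j\log(1/\varepsilon)+2\varepsilon\big)\le K\Lambda\log(1/\varepsilon)\,s^2/r.\qquad\square$$

**5. The logarithmic factors.** The logarithm in Theorem 4.1(a) cannot be removed. In the example of Section 4, take $\tau=0$ and $\varepsilon=\theta/40$, with $\theta$ small and $M$ large. The choice $p\equiv-1$, $s=\theta$, $r=\theta/2$ gives $D(\{\mu\}\times\mathcal F;20\varepsilon,0)\ge(\log M)/(4\theta)$. A wrong coordinate fits $j$ positive observations with probability $\theta^j$, so choosing any consistent coordinate shows that $n^*\le K\log M/(\theta\log(1/\theta))$.

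One might expect generic chaining to remove the factor $\log^2(1/\varepsilon)$ from the upper bound, as it does for Gaussian processes. This is false, even when $\mu$ is known.

THEOREM 5.1. *For every sufficiently large integer $V$ there are a finite probability space and classes $\mathcal F=\{f_w\}$ and $\mathcal F'=\{f'_w\}$ with the following properties. Uniformly in $w\ne w'$,*

$$\frac{d_\mu(f_w,f_{w'})}{d_\mu(f'_w,f'_{w'})}\to1\qquad\text{as }V\to\infty.$$

*For all $\varepsilon\in[V^{-3/4},V^{-1/2}]$,*

$$n^*(\{\mu\}\times\mathcal F;\varepsilon,1)\le\frac{KV}{\varepsilon^2},\qquad n^*(\{\mu\}\times\mathcal F';\varepsilon,1)\ge\frac{cV}{\varepsilon^2}\Big(\frac{\log V}{\log\log V}\Big)^2.$$

Thus the gap in Theorem 3.1 is optimal, up to iterated logarithms, among all complexities that are stable under small distortions of the metric. These include entropy integrals and majorizing-measure functionals.

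PROOF. *The construction.* Put

$$J=\Big\lfloor\frac{\log V}{100\log\log V}\Big\rfloor,\qquad\lambda=\lceil\log V\rceil^6,\qquad r_k=\lambda^{-k},\qquad V_k=V\lambda^k.$$

Then $\lambda^J\le V^{0.07}$. For $1\le k\le J$, the Gilbert–Varshamov bound provides a set $\mathcal W_k\subset\{-1,1\}^{V_k}$ with $\log|\mathcal W_k|\ge V_k/8$ and mutual Hamming distances at least $V_k/4$. A *node of level $k$* is a sequence $v=(w_1,\ldots,w_{k-1})$ with $w_j\in\mathcal W_j$. There are at most $e^{2V_k/\lambda}$ such nodes. Fix one of them, $v_k^0$.

With probability $r_k$ the observation $X$ has level $k$. It then carries independent vectors $\xi_v$, one for each node of level $k$, each uniform on the $2V_k$ signed coordinate vectors of $\mathbb R^{V_k}$. We set $\xi_v=0$ when $X$ does not have the level of $v$. With the remaining probability, $X$ is a dummy point at which all classifiers considered equal $1$. For $w=(w_1,\ldots,w_J)$, define on level $k$

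$$f_w=\langle w_k,\xi_{(w_1,\ldots,w_{k-1})}\rangle,\qquad f'_w=\langle w_k,\xi_{v_k^0}\rangle.$$

If $w$ and $w'$ first differ at $k$, then level $k$ contributes the same amount, at least $r_k/4$, to both distances. Later levels contribute at most $2r_k/\lambda$. This proves the first assertion. In the rest of the proof, $n\ge V^2$ and $\gamma=\sqrt{V/n}$.

*The lower bound for $\mathcal F'$.* Draw $w$ uniformly. Let $Y=1$ at the dummy point, and let $Y$ have conditional mean $h_kf'_w(X)$ on level $k$, where $h_k=\gamma/(10r_k)\le1/2$. Given the other blocks of $w$, the divergence between the sample laws for two values of $w_k$ is at most $3nh_k^2r_k=0.03V_k$.

By Fano's inequality, with probability at least $1/2$ any rule disagrees with $f_w'$ on a part of level $k$ of measure at least $r_k/8$. Its average excess loss is therefore at least $\sum_kh_kr_k/16=J\gamma/160$, which gives the lower bound.

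*The upper bound for $\mathcal F$.* It suffices to obtain excess loss $K\gamma$ from three samples of size $n$, for $V^2\le n\le V^{2.6}$. Put $\theta_v=\mathbb E[Y\xi_v]$. Level $k$ contributes $\langle\theta_v,w_k\rangle$ to $1-2L(f_w)$, where $v=(w_1,\ldots,w_{k-1})$. The coordinates of all the $\xi_v$ are orthogonal in $L_2(\mu)$, with squared norm $r_k/V_k$ at level $k$. The Bessel and Cauchy–Schwarz inequalities give

$$\sum_v\|\theta_v\|_1^2\le1.\tag{5.1}$$

So only a few nodes carry a signal, and the rule will detect them.

Choose an odd integer $m_k\in[nr_k/(4V_k),nr_k/(2V_k)]$. For a node $v$ of level $k$, let $\hat\sigma_{v,i}$ be the majority of the first $m_k$ nonzero values of $Y\xi_{v,i}$ in the first sample, or $1$ if there are fewer. Put $T_v=\langle\theta_v,\hat\sigma_v\rangle$.

Fix $v$. Since $nr_k/V_k\ge V^{0.8}$, continuing the first sample indefinitely changes $\hat\sigma_v$ with probability at most $\gamma$. We analyze this version, whose coordinates are independent. Let $q_i$ be the probability that $\hat\sigma_{v,i}$ differs from the sign of $\theta_{v,i}$, and let $\rho=r_k/(V_k\sqrt{m_k})\le2\gamma/V_k$. Then

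$$q_i\le e^{-\theta_{v,i}^2/(2\rho^2)},\qquad1-2q_i\ge c\,(1\wedge|\theta_{v,i}|/\rho).$$

The first bound is Hoeffding's inequality. For the second, the mean of the majority of $m$ independent signs of mean $b$ has derivative $m\binom{m-1}{(m-1)/2}((1-b^2)/4)^{(m-1)/2}$ in $b$, which is at least $c\sqrt m$ when $b^2\le1/m$. Summing over $i$, and using Cauchy–Schwarz for the last bound, we get

$$\|\theta_v\|_1-\mathbb ET_v\le K\gamma,\qquad\operatorname{Var}T_v\le\frac{K\gamma^2}V,\qquad\mathbb ET_v\ge\frac{c\|\theta_v\|_1^2}{\|\theta_v\|_1+\gamma}.\tag{5.2}$$

Call $v$ *heavy* if $\|\theta_v\|_1\ge\gamma/J$. For a suitable $t=c\gamma/J^2$, a heavy node has $\mathbb ET_v\ge4t$. By Chebyshev's inequality it has $T_v\ge3t$, except with probability $KJ^4/V\le\gamma$.

On the second sample, estimate each $T_v$ by the average of $Y\langle\hat\sigma_v,\xi_v\rangle$, whose variance is at most $r_k$. Bernstein's inequality and the union bound over nodes show that, except with probability $2Je^{-V}$, all errors are at most $K\gamma/\sqrt\lambda\le t$. Retain the nodes whose estimate is at least $2t$. On this event each retained node has $\|\theta_v\|_1\ge t$, so by (5.1) there are at most $t^{-2}\le V^2$ of them. Any fixed heavy node is retained, except with probability $K\gamma$.

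For each retained node $v$ of level $k$, form two candidates. They agree on the levels before $k$ with the classifiers $f_w$ that pass through $v$. They equal $\langle\hat\sigma_v,\xi_v\rangle$ on level $k$, and they are identically $1$ or identically $-1$ on the later levels. Add the two candidates that are identically $1$ or identically $-1$ on all levels.

Given $w$, let $v$ be the last heavy node on its path. The later levels contribute at most $\gamma$ to $1-2L(f_w)$, while one of the two constants contributes at least $0$. If $v$ is retained, some candidate therefore has loss at most

$$L(f_w)+\tfrac12\big(\|\theta_v\|_1-T_v+\gamma\big).$$

If the path has no heavy node, one of the two added candidates has loss at most $L(f_w)+\gamma/2$. Empirical loss minimization over the candidates on the third sample adds at most $K\sqrt{(\log V)/n}\le\gamma$ in expectation. By (5.2), the expected excess loss is at most $K\gamma$. □
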